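# GEOMETRIC PHASE FROM VACUUM DECAY: EXACT DISPERSION RELATIONS AND QUANTUM COSMOLOGY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The Pancharatnam phase between the in and out vacua of a driven system is not fixed by the decay width at one driving rate. We show that it is fixed exactly by the widths of the process and of its reverse at all rates. This holds for every finite system of free bosons, and for arbitrary interacting systems whose vacuum travels a Fubini–Study length less than $\pi/2$. The constant $\pi/2$ is optimal, and the terms to be added beyond it are given explicitly. Corresponding relations are derived for a minisuperspace Wheeler–DeWitt equation without any Born–Oppenheimer approximation. They express the Berry phase and the non-adiabatic backreaction as integrals of the vacuum decay over the Planck mass.

PACS Nos: 03.65.Vf; 04.60.Ds; 04.62.+v

---

A time-dependent background does two things to a quantum vacuum. It transports the vacuum, which produces a geometric phase [1], and it depletes the vacuum, which produces particles. In gauge theories the two effects are linked through anomalies [2].

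Datta [3] argued that they are linked in general: the Pancharatnam phase between the in and out vacua should be $-\Gamma$, where $\Gamma$ is the decay width in units of an intrinsic frequency. He also obtained from the Wheeler–DeWitt (WD) equation a semiclassical Einstein equation whose source is the in-out matrix element of the matter Hamiltonian. The argument uses adiabatic transport in Euclidean time. It leaves open how that source accounts for the created particles.

Other relations between phase and decay hold in restricted settings. A complex geometric phase enters the asymptotic transition probability of analytic two-level systems [4]. Dichroic sum rules give the Berry curvature from excitation rates in second-order perturbation theory [5]. Kramers–Kronig relations in the time variable require analytic time dependence [6], and recent phase estimation schemes use the expansion of the vacuum amplitude at long times [7].

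A one-to-one correspondence between vacuum polarization and vacuum persistence has been conjectured from solvable backgrounds [8]. Zhou and Zhang [9] note that testing it requires a phase convention for the end states. In quantum cosmology, backreaction is usually obtained as an expansion in the inverse Planck mass [10], although an exact first-order form of the WD equation is available [11].

The method used here, factorization of an amplitude that is bounded in a half-plane, is classical. For two levels our identities reduce to trace formulae of soliton theory, where the Berry phase appears as the momentum of a Heisenberg magnet [12]. For one oscillator they contain a known nonlinear Plancherel identity [13]. Denisov [14] used analyticity in the coefficient of a fixed positive operator to obtain trace inequalities for many levels. The threshold $\pi/2$ is known for the Zakharov–Shabat system [15].

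We treat general paths of Hamiltonians, which may be interacting, unbounded and gapless, and then the WD equation itself. Let $\Gamma_\pm(T)$ be the mean decay widths when the path is run forwards and backwards in time $T$. Under the conditions found in Sect. 2, the geometric phase of the path of vacua is

$$\gamma=\frac1\pi\int_0^\infty\big[\Gamma_+(T)-\Gamma_-(T)\big]\,dT\pmod{2\pi}.\tag{1}$$

No adiabatic or weak-coupling approximation is involved. Sect. 2 also gives the phase at every finite $T$, and shows exactly at which path length decay ceases to determine it. Sect. 3 treats backreaction and quantized gravity. We set $\hbar=1$.

## 2. PHASE AND VACUUM DECAY IN QUANTUM MECHANICS

Let $H(s)$, $0\le s\le1$, be self-adjoint operators with a common domain $\mathcal D$ in a separable Hilbert space. Let the bottom of the spectrum be a simple eigenvalue $E(s)$ with unit eigenvector $n(s)$, and put $K=H-E\ge0$. We assume that $n(s)$ and $(K(s)+1)(K(0)+1)^{-1}$ are $C^1$ in norm. We fix phases by parallel transport, $\langle n|n'\rangle=0$, and require

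$$\mu=\int_0^1\langle n'|K^{-1}|n'\rangle\,ds<\infty .\tag{2}$$

This is the adiabatic inertia of the vacuum. A gap guarantees (2) but is not needed.

Running the path in time $T$ and removing the dynamical phase $-T\int E\,ds$ gives the case $z=iT$ of

$$\psi'=-zK\psi,\qquad\psi(0)=n(0),\qquad a(z)=\langle n(1)|\psi(1)\rangle .\tag{3}$$

For $\mathrm{Re}\,z\ge0$, Kato's theorem [16] gives a unique solution in $\mathcal D$. It is the limit as $N\to\infty$ of ordered products of the contractions $e^{-zK(j/N)/N}$ applied to $n(0)$. Let $a_N(z)$ be the corresponding amplitudes.

Each factor commutes with its own $K+1$. Passing to the next $K$ multiplies $\|(K+1)\psi\|$ by at most $1+O(1/N)$. Hence $\|K\psi\|$, and with it the $z$-derivative of the product, is bounded uniformly in $N$ and $z$. It follows that $a$ is analytic for $\mathrm{Re}\,z>0$, that $|a|\le1$, and that $\psi$ and $a$ are Lipschitz in $z$ on the closed half-plane.

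The reversed process with parameter $\bar z$ is described by $\chi'=\bar zK\chi$, $\chi(1)=n(1)$. Differentiating $\langle\chi|\psi\rangle$ in $s$, first for equal and then for neighbouring values of $z$, gives

$$a(z)=\langle\chi(0)|n(0)\rangle,\qquad\frac{da}{dz}=-\int_0^1\langle\chi|K|\psi\rangle\,ds .\tag{4}$$

The reversed process therefore has amplitude $\overline{a(-iT)}$, so one analytic function describes both directions. We write

$$a(iT)=e^{-w(T)+i\theta(T)}\quad(T\in\mathbb R),\qquad w(\pm T)=T\,\Gamma_\pm(T)\quad(T>0).\tag{5}$$

Suppose that $a(0)=\langle n(1)|n(0)\rangle\ne0$. There are then two gauge-invariant phases,

$$\Theta(T)=\arg\big[\langle n(0)|n(1)\rangle\langle n(1)|\psi(1)\rangle\big]=\theta(T)-\theta(0),\qquad\gamma=-\theta(0).\tag{6}$$

Here $\Theta$ is the Pancharatnam phase between the in vacuum and the surviving vacuum component of the evolved state. The quantity $\gamma$ is the geometric phase of the open path $n(s)$, and is Berry's phase if the path of rays closes [1].

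We next find $a(x)$ for large real $x$. Put $c=\langle n|\psi\rangle$ and $I=\int\langle\psi|K|\psi\rangle ds$. Since $c'=\langle n'|\psi\rangle$, the Schwarz inequality gives $|c(s)-1|\le\sqrt{\mu I}$. Also

$$2xI=1-\|\psi(1)\|^2\le2|1-c(1)|.$$

Together with $\|\psi\|\le1$, these imply

$$I\le\mu/x^2,\qquad|c-1|\le\mu/x,\qquad\|\psi-n\|^2\le2\mu/x .\tag{7}$$

Thus $\eta_x=xK^{1/2}\psi$ is bounded in $L^2(ds)$. Let $\phi(s)=f(s)\xi$, with $\xi\in\mathcal D$ and $f$ smooth and compactly supported in $(0,1)$. Then

$$\int\langle K^{1/2}\phi|\eta_x\rangle ds=\int\langle\phi'|\psi\rangle ds\;\longrightarrow\;-\int\langle\phi|n'\rangle ds .$$

The functions $K^{1/2}\phi$ span a dense subspace of the $L^2$ functions pointwise orthogonal to $n$. So $\eta_x\to-K^{-1/2}n'$ weakly, and

$$x\,[1-a(x)]=-\int\langle K^{-1/2}n'|\eta_x\rangle ds\;\longrightarrow\;\mu .\tag{8}$$

We now use the canonical factorization theorem [17]. Consider a nonzero function that is analytic and bounded by 1 for $\mathrm{Re}\,z>0$, and continuous up to the axis with modulus $e^{-w}$ there. It is the product of a constant phase, the Blaschke product of its zeros $z_j=x_j+iy_j$ $(x_j>0)$, and

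$$\exp\Big(-\sigma_\infty z-\int\Big[\frac1{z-iT}-\frac{iT}{1+T^2}\Big]d\nu(T)\Big),\qquad d\nu=\frac{w\,dT}{\pi}+d\sigma .$$

Here $\sigma_\infty\ge0$, and $\sigma$ is a positive singular measure carried by the zeros on the axis. The measure $\sigma$ vanishes if the function continues analytically across the axis, as $a$ does for bounded $K$.

Taking the modulus at $z=x$ gives

$$-x\ln|a(x)|=\sigma_\infty x^2+\int\frac{x^2\,d\nu}{x^2+T^2}+\sum_j\frac x2\ln\Big(1+\frac{4xx_j}{|x-z_j|^2}\Big).\tag{9}$$

All terms on the right are non-negative, and the left side tends to $\mu$. Hence $\sigma_\infty=0$, and Fatou's lemma gives $\nu(\mathbb R)+2\sum x_j\le\mu$. For $x\ge\mu$ we then have $|x-z_j|\ge x/2$, so the $j$-th term is at most $8x_j$. Dominated convergence now yields

$$\mu=\nu(\mathbb R)+2\sum_jx_j .\tag{10}$$

Because these quantities are finite, the convergence factors in the factorization can be dropped. The condition $a(+\infty)=1$ fixes the remaining constant:

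$$a(z)=\prod_j\frac{z-z_j}{z+\bar z_j}\;\exp\Big(-\int\frac{d\nu(T)}{z-iT}\Big).\tag{11}$$

Near a point where $a(iT)\neq0$ there are no zeros, $\sigma$ has no mass, and $w$ is Lipschitz. The Plemelj formula therefore applies there and gives

$$\theta(T)=\mathrm P\!\!\int\frac{d\nu(T')}{T-T'}+2\sum_j\arctan\frac{x_j}{T-y_j}\pmod{2\pi}.\tag{12}$$

Equations (10)–(12) hold for every system satisfying our assumptions. We now show that $a$ has no zeros in the closed half-plane in three cases.

**i) Free bosons.** Let $H(s)$ be a quadratic polynomial in finitely many coordinates and momenta, with $C^1$ coefficients and positive definite quadratic part. The frequencies and the mixing of modes are arbitrary.

At each $s$ we can write $K=\sum\omega_kb_k^\dagger b_k$. In the associated Bargmann representation, the normalizable Gaussians are $\exp(\frac12\zeta\cdot Z\zeta+l\cdot\zeta+l_0)$ with $\|Z\|<1$. The operator $e^{-tK}$ replaces $\zeta_k$ by $e^{-t\omega_k}\zeta_k$, so it preserves this class when $\mathrm{Re}\,t\ge0$.

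Two Gaussians are never orthogonal, so $a_N$ has no zeros. By (8), $a$ is not identically zero, and Hurwitz's theorem excludes its zeros for $\mathrm{Re}\,z>0$. On the axis the exact unitary evolution preserves Gaussians, so $a\ne0$ there too.

**ii) Arbitrary interactions, with $L=\int_0^1\|n'\|ds<\pi/2$.** Write a state as a multiple of $n+Z$ with $Z\perp n$. Its Fubini–Study angle to $n$ is $\arctan\|Z\|$.

A factor $e^{-tK}$ replaces $Z$ by $e^{-tK}Z$ and cannot increase this angle. By the triangle inequality, passing to the next $n$ increases it by at most the length travelled. The final angle is thus at most $L$. Hence $a_N\neq0$, and $|a_N|\ge\cos L$ on the axis. Hurwitz's theorem completes the argument.

**iii) Free fermions.** Let $H=\sum h_{jk}(s)d_j^\dagger d_k$, with $h$ a finite, invertible, Hermitian $C^1$ matrix. Let $P_-$ project on its negative eigenvalues, and assume $L_1=\int\|P_-'\|ds<\pi/2$. This is an operator norm, so the condition does not count the number of modes.

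The state is the Slater determinant of the graph of a map $Z$ from negative to positive modes. A time step replaces $Z$ by $e^{-th_+}Ze^{th_-}$, where $h_\pm$ are the restrictions of $h$ to these modes. It cannot increase the largest principal angle, $\arctan\|Z\|$.

That angle is a metric on subspaces, with line element $\|dP_-\|$, and the normalized overlap is the product of the cosines of the principal angles. The argument of ii) therefore applies, with $|a_N|\ge(\cos L_1)^{\mathrm{rank}P_-}$ on the axis.

We have proved the following.

**Result 1.** *In each of the cases i)–iii), Eq. (1) holds, and for every real $T$*

$$\Theta(T)=\gamma+\frac1\pi\,\mathrm P\!\!\int_{-\infty}^\infty\frac{w(T')\,dT'}{T-T'}\pmod{2\pi}.\tag{13}$$

*Moreover,*

$$\mu=\frac1\pi\int_0^\infty T\,\big[\Gamma_+(T)+\Gamma_-(T)\big]\,dT .\tag{14}$$

Equation (1) is (12) at $T=0$. It converges absolutely, because $w$ is integrable and $w(T)-w(-T)=O(T)$.

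Conversely $\Theta$ determines $w$, since an integrable function with constant Hilbert transform vanishes. This gives a precise form of the correspondence conjectured in [8], for backgrounds of finite duration compared at all rates. Pancharatnam's rule (6) supplies the phase convention.

As an explicit check, take $K=(b-\alpha)^\dagger(b-\alpha)$ with $\alpha'(s)=re^{iks}$. In the displaced frame the state is $c\,e^{\beta b^\dagger}|0\rangle$, where $\beta'=-z\beta-\alpha'$ and $c'=\bar\alpha'\beta c$. Integration gives

$$w=r^2\,\frac{1-\cos\lambda}{\lambda^2},\qquad\theta=r^2\,\frac{\lambda-\sin\lambda}{\lambda^2},\qquad\lambda=T+k .\tag{15}$$

These form a Hilbert pair, and $\pi^{-1}\int w\,dT=r^2=\mu$. For $k=2\pi$ the path is a circle, and $\gamma=-r^2/2\pi$ is minus twice its area, as it should be.

For $k=0$ and $T=2\pi$ there is no decay at all, yet $\Theta=r^2/2\pi$ is arbitrary. So no relation between phase and width at a single real rate, such as $\Theta=-\Gamma$, can hold in general.

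We next show that $\pi/2$ cannot be increased, even if (13) is replaced by some other formula. The construction is a Darboux transformation. Take a real two-level system with $K=1-|n\rangle\langle n|$, whose vacuum rotates at angular speed $q(s)$. In the moving basis, (3) reads

$$y'=(Q-zJ)y,\qquad Q=\begin{pmatrix}0&q\\-q&0\end{pmatrix},\qquad J=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$

Choose $q=1$ and $0<x_0<1$. At $z=x_0$ the solution is proportional to $(\cos\vartheta,-\sin\vartheta)$, where $\vartheta(0)=0$ and $\vartheta'=1-\frac12x_0\sin2\vartheta$. End the path at the point $s=\ell$ where $\vartheta=\pi/2$, so that $\pi/2<\ell\le\pi/(2-x_0)$. Rescaling $s$ to $[0,1]$ would only multiply $K$ by $\ell$.

The projector $\Pi$ on this solution obeys

$$\Pi'=[Q,\Pi]-x_0(J\Pi+\Pi J-2\Pi J\Pi).$$

Comparing powers of $z$ then shows that $(z+x_0-2x_0\Pi)y$ solves the same equation with $\tilde Q=Q+2x_0[\Pi,J]$. This is a second system, with $\tilde q=1-x_0\sin2\vartheta$ and length $\pi-\ell$. Since $\Pi(0)=1-J$ and $\Pi(\ell)=J$, its amplitude is

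$$\tilde a(z)=\frac{z+x_0}{z-x_0}\,a(z).\tag{16}$$

The two systems have identical decay widths at every rate and in both directions. But $\tilde a(0)=-a(0)=-\cos\ell\ne0$, so their geometric phases differ by $\pi$. Letting $x_0\to0$ gives the next statement.

**Result 2.** *The decay widths determine the Pancharatnam phase among all systems with $L<L_0$ if and only if $L_0\le\pi/2$.*

The example is also a free fermion system with two modes, so the bound in iii) is optimal as well.

Two consequences concern how much decay the geometry forces. First, take a closed path in one of the cases i)–iii), with $0<|\gamma|\le\pi$. Put $\varepsilon=\int\langle n(0)|K(s)|n(0)\rangle ds$. By (4), $-x^{-1}\ln|a(x)|\to\varepsilon$ as $x\to0$, so (9) gives $\int w\,dT/T^2=\pi\varepsilon$.

Now set $|T|=\sqrt{\mu/\varepsilon}\,e^t$. By (1) and (14), on at least one of the two half-lines,

$$\int w\,dt\ge\pi|\gamma|,\qquad\int w\cosh t\,dt\le\pi\sqrt{\mu\varepsilon}.$$

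Suppose that $w\le w_*$ at all rates. Subject to the first inequality, the second integral is smallest when $w=w_*$ for $|t|\le\pi|\gamma|/2w_*$ and $w=0$ elsewhere. Hence

$$\frac{2w_*}{\pi}\sinh\frac{\pi|\gamma|}{2w_*}\le\sqrt{\mu\varepsilon}.\tag{17}$$

Up to a logarithm, the decay exponent must therefore reach the size of the Berry phase at some rate. In this form the estimate of [3] survives as an inequality.

Second, Ref. [3] asks whether anomalies and vacuum decay are intrinsically related. Let $H(s,\lambda)$ be a smooth family of bounded gapped Hamiltonians, periodic in both arguments. Suppose its vacuum bundle has nonzero Chern number, as in the Hamiltonian picture of anomalies [2].

Then $a(0,\lambda)=e^{-i\gamma(\lambda)}$ has nonzero winding number in $\lambda$. By the adiabatic theorem [18], $a(iT,\lambda)\to1$ uniformly as $T\to\infty$. The winding number can change only at a zero. So for some $\lambda$ and some finite $T>0$ the vacuum is emptied completely. Related arguments for sudden quenches appear in [19].

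## 3. BACKREACTION AND VACUUM DECAY IN GRAVITY

We first take gravity to be classical, so that $H(s)$ is the matter Hamiltonian along a path in any superspace. The source proposed in [3] is the real part of $\langle f|H|i\rangle/\langle f|i\rangle=\langle\chi|H|\psi\rangle/a$. In the cases i)–iii), Eqs. (4) and (13) give

$$\int_0^1\frac{\langle f|H|i\rangle}{\langle f|i\rangle}\,ds=\int_0^1E\,ds-\frac d{dT}\Big[\frac1\pi\,\mathrm P\!\!\int\frac{w(T')\,dT'}{T-T'}+i\,w(T)\Big].\tag{18}$$

For the time-averaged source, this answers the question left open there. Everything beyond the instantaneous vacuum energy is a dispersion integral of the vacuum decay. The imaginary part may be negligible at the actual rate, but its values at all rates determine the real part.

Consider, for example, a conformally coupled scalar of mass $m$ in a flat Robertson–Walker (RW) universe, with scale factor $g(s)$ and conformal time $Ts$. The Hamiltonian is real, so $w$ is even and $\gamma=0$.

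A real mode has $\omega_k^2=k^2+m^2g^2$ and $\mu_k=\int\omega_k'^2/(16\omega_k^3)\,ds$. Its decay exponent is $w_k=\frac14\ln(1+N_k)$, where $N_k(T)$ is the number of created particles. Equation (14) for one mode is the identity of [13]. All terms are positive, so we may integrate over modes, using $\int d^3k\,(2\pi)^{-3}\omega_k^{-5}=(6\pi^2m^2g^2)^{-1}$:

$$\int_0^\infty dT\int\frac{d^3k}{(2\pi)^3}\ln\big[1+N_k(T)\big]=\frac{m^2}{48\pi}\int_0^1g'^2\,ds .\tag{19}$$

The right side is proportional to the Einstein–Hilbert action of the history. A vanishing Berry connection thus removes only the odd part of $w$, and the backreaction survives in the even part.

We now quantize gravity. Take a flat RW universe with compact sections, and let $s\in[s_i,s_f]$ denote its volume. The constraint is $-6\pi G\,s\,p^2+s\rho_\Lambda+H_m(s)=0$. Dividing by $s$ before quantizing gives the WD equation

$$\Psi''+\kappa^2\rho(s)\Psi=0,\qquad\rho=\rho_\Lambda+\frac{H_m(s)}s,\qquad\kappa^2=\frac1{6\pi G}.\tag{20}$$

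The parameter $\kappa$ is proportional to the Planck mass, and we vary it at fixed $\rho$. We assume that the energy density $\rho(s)$ is a bounded, positive, invertible operator of class $C^3$. The matter is thus regularized, but its interactions are arbitrary.

We assume that the bottom of the spectrum of $\rho$ is a simple isolated eigenvalue $\rho_0$, with parallel-transported eigenvector $n(s)$. Put $\Omega=\rho^{1/2}$, $\omega=\rho_0^{1/2}$, $X=\rho^{1/4}$ and $\tau=\int_{s_i}^s\omega\,ds$.

As in [11], we split $\Psi$ exactly into an expanding part $u$ and a contracting part $v$. With $z=i\kappa$, set

$$\Psi=e^{-z\tau}X^{-1}(u+v),\qquad\Psi'=-z\,e^{-z\tau}X(u-v).\tag{21}$$

Then (20) becomes

$$u'=-zK_-u+Au+Bv,\qquad v'=zK_+v+Av+Bu,\tag{22}$$

where $K_\pm=\Omega\pm\omega$. The operator $A=\frac12(X'X^{-1}-X^{-1}X')$ is anti-Hermitian, and $B=\frac12(X'X^{-1}+X^{-1}X')$ is Hermitian.

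An expanding universe that starts in the matter vacuum is described by $u(s_i)=n_i$ and $v(s_f)=0$. We put $a(z)=\langle n_f|u(s_f)\rangle$ and $\mathcal P_{\rm exp}=|a(i\kappa)|^2$. The deficit $1-\mathcal P_{\rm exp}$ includes both particle creation and reflection into the contracting branch.

Because the gravitational kinetic energy is negative, the vacuum is the channel of smallest momentum. So $K_\pm\ge0$, which is what makes the following argument work. For $x=\mathrm{Re}\,z\ge0$,

$$\begin{aligned}(\|u\|^2)'&=-2x\langle u|K_-u\rangle+2\,\mathrm{Re}\langle u|Bv\rangle,\\(\|v\|^2)'&=2x\langle v|K_+v\rangle+2\,\mathrm{Re}\langle u|Bv\rangle .\end{aligned}\tag{23}$$

Thus $\|u\|^2-\|v\|^2$ does not increase. When $v(s_f)=0$, the linear map $u(s_f)\mapsto u(s)$ is therefore bounded below by 1. It is norm-continuous in $s$ and equals the identity at $s_f$, so it is invertible. It is also entire in $z$. The boundary problem hence has a unique solution, and $a$ is analytic in a neighbourhood of the closed half-plane.

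The ratio $r=\|v\|/\|u\|$ obeys $r'\ge-\|B\|(1-r^2)$ wherever $r>0$, again by (23). With $\beta(s)=\int_s^{s_f}\|B\|ds$, we obtain

$$r\le\tanh\beta,\qquad\|u\|\le\cosh\beta,\qquad\|u(s_f)\|^2+\|v(s_i)\|^2\le1 .\tag{24}$$

In particular $|a|\le1$, and $u,v$ are bounded uniformly in $z$.

We need the analogue of (8). The vacuum component $c=\langle n|u\rangle$ obeys $c'=\langle C|u\rangle+\langle Bn|v\rangle$, where $C=n'-An$. Differentiating $Xn=\omega^{1/2}n$ gives

$$C=\frac{K_+}{2\sqrt{\omega\Omega}}\,n',\qquad Bn=\frac{\omega'}{2\omega}\,n-\frac{K_-}{2\sqrt{\omega\Omega}}\,n' .\tag{25}$$

Define $\mathfrak m=\langle C|K_-^{-1}|C\rangle+\langle Bn|K_+^{-1}|Bn\rangle$ and $\mu_{\rm WD}=\int\mathfrak m\,ds$. Using $K_+K_-=\rho-\rho_0$ and $K_+^3+K_-^3=2\Omega(\rho+3\rho_0)$, we find

$$\mathfrak m=2\omega\langle n'|(\rho-\rho_0)^{-1}|n'\rangle+\frac{\|n'\|^2}{2\omega}+\frac{\omega'^2}{8\omega^3}.\tag{26}$$

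Let $F_1\perp n$ and $F_2$ be $C^1$ vector functions, and put $f_1=K_-^{-1}F_1\perp n$ and $f_2=K_+^{-1}F_2$. Equation (22) gives

$$\begin{aligned}z\big(\langle F_1|u\rangle+\langle F_2|v\rangle\big)={}&\big(\langle f_2|v\rangle-\langle f_1|u\rangle\big)'\\&+\langle f_1'-Af_1-Bf_2|u\rangle+\langle Bf_1+Af_2-f_2'|v\rangle .\end{aligned}\tag{27}$$

By (24), every integral of $\langle F_1|u\rangle+\langle F_2|v\rangle$ is therefore $O(1/|z|)$. In particular $c=1+O(1/|z|)$.

Now integrate (27) with $F_1=C$ and $F_2=Bn$. By the last inequality in (24), the boundary terms are $O(\delta)$, where $\delta^2=1-|a|^2$. The component of $f_1'-Af_1-Bf_2$ along $n$ is $-\mathfrak m$. The remaining integrals are of the type just estimated. Hence

$$z\,[1-a(z)]=\mu_{\rm WD}+O(\delta)+O(1/|z|).\tag{28}$$

Since $\delta^2\le2|1-a|\to0$, Eq. (8) holds with $\mu_{\rm WD}$. The derivation of (10)–(12) then applies unchanged, with $\sigma=0$ and with $\kappa$ in place of $T$.

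On the axis, (28) also gives $\delta^2\le2\,\mathrm{Re}(1-a)=O(\delta/\kappa+\kappa^{-2})$. Thus $\delta=O(1/\kappa)$ and $\theta(\kappa)=\mu_{\rm WD}/\kappa+O(\kappa^{-2})$.

It remains to interpret $a(-i\kappa)$ and $a(0)$, and to exclude zeros. Let $\Phi$ be the solution for a contracting universe at $z=i\kappa$, with $v_\Phi(s_f)=n_f$ and $u_\Phi(s_i)=0$. Put $\mathcal P_{\rm con}=|\langle n_i|v_\Phi(s_i)\rangle|^2$. The Wronskian of $\Phi$ with our solution at $z=-i\kappa$ is constant, and is proportional to

$$e^{2i\kappa\tau}\big(\langle v_\Phi|u\rangle-\langle u_\Phi|v\rangle\big).$$

Evaluating it at both ends gives $|a(-i\kappa)|^2=\mathcal P_{\rm con}$.

At $z=0$, Eq. (22) says that $X^{-1}(u+v)$ and $X(u-v)$ are constant. The boundary conditions then give

$$a(0)=2\sqrt{\omega_i\omega_f}\;\langle n_f|(\Omega_i+\Omega_f)^{-1}|n_i\rangle .\tag{29}$$

Put $\gamma_{\rm WD}=-\arg a(0)$. If the vacuum ray returns to itself, then $n_i$ is an eigenvector of both $\Omega_i$ and $\Omega_f$, and $\gamma_{\rm WD}$ is exactly the Berry phase. For an open path with $\langle n_i|n_f\rangle\neq0$, it tends to the Pancharatnam phase $\gamma$ as $\rho_\Lambda\to\infty$.

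Finally, remove $A$ from (22) by a unitary change of frame. In that frame $n$ moves at speed $\|C\|$. The term $-zK_-u$ does not increase the angle between $u$ and $n$, as in case ii). The term $Bv$ turns $u$ at speed at most $\|B\|\tanh\beta$. The final angle is therefore at most

$$L_{\rm WD}=\int_{s_i}^{s_f}\|C\|\,ds+\ln\cosh\beta(s_i),\tag{30}$$

and $a$ has no zeros in the closed half-plane if $L_{\rm WD}<\pi/2$. As $\rho_\Lambda\to\infty$ we have $C\to n'$ and $B\to0$. The condition thus holds for any such matter with $L<\pi/2$ once $\rho_\Lambda$ is large enough.

Write the full vacuum amplitude as $e^{-i\kappa\tau(s_f)}a(i\kappa)=e^{-iS-w}$, so that $S$ is the exact Hamilton–Jacobi phase of the vacuum channel. We have proved the following.

**Result 3.** *The exact solutions of the WD equation (20) obey (10)–(12), with $\sigma=0$ and $\mu=\mu_{\rm WD}$. If $L_{\rm WD}<\pi/2$, then, with phases taken modulo $2\pi$,*

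$$\gamma_{\rm WD}=\frac1{4\pi}\int_0^\infty\frac{dG}{G}\,\ln\frac{\mathcal P_{\rm con}}{\mathcal P_{\rm exp}},\tag{31}$$

$$S(\kappa)=\kappa\int_{s_i}^{s_f}\sqrt{\rho_0}\,ds-\frac1\pi\,\mathrm P\!\!\int_{-\infty}^\infty\frac{w(\kappa')\,d\kappa'}{\kappa-\kappa'},\tag{32}$$

$$\int_{s_i}^{s_f}\mathfrak m\,ds=-\frac1{2\pi}\int_0^\infty\ln\big(\mathcal P_{\rm exp}\mathcal P_{\rm con}\big)\,d\kappa .\tag{33}$$

The semiclassical Einstein equation is the large-$\kappa$ limit of (32). The estimate following (28) gives $S=\int p\,ds+O(\kappa^{-2})$, with $p=\kappa\omega-\mathfrak m/\kappa$. This momentum satisfies

$$6\pi G\,p^2=\rho_0-12\pi G\sqrt{\rho_0}\;\mathfrak m+O(G^2).\tag{34}$$

The three terms of (26) are the inertia of the matter vacuum, its quantum metric, and a gravitational WKB correction. Local terms of this kind are familiar from second-order Born–Oppenheimer theory [20]. Equation (33) shows that their integral equals the vacuum decay summed over all values of the Planck mass. Equation (32) gives the complete correction at finite Planck mass.

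## 4. FINAL REMARKS

The same structure governs the Schrödinger and WD equations. Since the vacuum is the lowest state, its persistence amplitude is bounded and analytic in a half-plane of the duration, or of the Planck mass. When it has no zeros there, the part of the decay that is odd under reversal gives the geometric phase, and the even part gives the leading non-adiabatic backreaction. Zeros carry phase information that the decay widths do not determine, and a nonzero Chern number forces them to occur.

The results have definite limits. They concern driven vacua, and do not cover a static false vacuum with no ground state, such as the quartic hump of [3]. The WD analysis assumes flat sections, one gravitational variable, the factor ordering in (20), regularized matter and no turning points. The source in (18) is the in-out one, which differs from the causal in-in expectation value [21]. An extension of (31)–(33) to closed universes, where turning points occur, remains open.
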